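# A SHORT PROOF OF THE ASYMPTOTIC OPTIMALITY OF THE FINNER–DICKHAUS–ROTERS REJECTION CURVE

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Finner, Dickhaus and Roters that the rejection curve $f_\alpha(t)=t/(\alpha+(1-\alpha)t)$ is asymptotically optimal for control of the false discovery rate (FDR). We first use a deterministic inequality to obtain an explicit FDR bound for step-up-down tests. The bound depends neither on the number of true hypotheses nor on the alternatives, so asymptotic control follows without least favorable configurations, subsequences or limits of thresholds. The same inequality yields the power comparison. We then straighten $f_\alpha$ by a change of variable and deduce all assertions on competing curves from a single lemma. Finally, we recover the general criterion for asymptotic FDR control and show that the side condition in the optimality theorem cannot be omitted.

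**1. Introduction.** Under independence, the linear step-up test of Benjamini and Hochberg [2] has FDR $\zeta\alpha$, where $\zeta$ is the proportion of true hypotheses. Finner, Dickhaus and Roters [6] introduced the asymptotically optimal rejection curve (AORC) $f_\alpha$ in order to use the remainder of the level. Their main result, Theorem 5.5 in [6], says in what sense no fixed rejection curve with asymptotic FDR control can do better, and that $f_\alpha$ is the lower envelope of such curves for step-up tests.

Most of the work lies in showing that curves close to $f_\alpha$ do control the FDR, uniformly in the parameter. In [6] this takes three stages. The FDR is first bounded by the expectation of an isotonic majorant under a modified Dirac-uniform configuration (Theorem 4.3). A subsequence of worst configurations is then assembled into one infinite configuration (Theorem 5.1). Finally, the accumulation points of the proportion of rejections are located by a case analysis (Corollary 5.1). The assertions on competing curves and on power are argued separately.

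The comparison with Dirac-uniform configurations was developed further in [4, 8]. Heesen and Janssen [9] determined the asymptotic worst case FDR of step-up tests whose rejection curve reaches $1$ before $t=1$, and of the corresponding step-down tests for concave curves. That result does not cover intermediate step-up-down tests or the unmodified AORC.

The work closest to ours is that of Benditkis and Janssen [1]. They split the FDR into two terms, as in Lemma 3.1 below. The second term is a multiple of the expected number of false rejections, which they bound by optional stopping for the step-down test of [7]. As they point out, this bound can fail for step-up tests. The same splitting occurs in [11, Section 5.2], where asymptotic control for the AORC is inferred by neglecting the second term. That term, however, does not vanish under Dirac-uniform configurations with $0<\zeta<1$.

Our observation is that no stopping argument is needed. The process used in [1] bounds the excess number of false rejections *pathwise*, wherever the empirical distribution function is at least $f_\alpha$. It can therefore be replaced by its supremum. This treats step-up, step-down and intermediate tests together, replaces the three stages above, and requires no separate argument when the proportion of rejections tends to zero.

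Section 2 fixes the notation. Section 3 contains the FDR bound and Section 4 the optimality theorem. Sections 5 and 6 give complements that are not needed for the main proof. The only external result used is the Dvoretzky–Kiefer–Wolfowitz inequality.

**2. Notation and preliminaries.** Fix $\alpha\in(0,1)$. Consider a model $\{P_\vartheta:\vartheta\in\Theta\}$ and hypotheses $H_1,H_2,\dots$ with $p$-values $p_1,p_2,\ldots\in[0,1]$. Let $I_0=I_0(\vartheta)$ index the true hypotheses. Among the first $n$ hypotheses, let $n_0$ be true and $n_1$ false, and put $\zeta_n=n_0/n$. If a test $\varphi_n$ rejects $R_n$ of these hypotheses, $V_n$ of them true, its FDR and power are

$$\mathrm{FDR}(\varphi_n)=\mathbb E\Big[\frac{V_n}{R_n\vee1}\Big],\qquad \bar\beta(\varphi_n)=\mathbb E\Big[\frac{R_n-V_n}{n_1\vee1}\Big].$$

Conditions (D3), (I1) and (I2) of [6] together form the basic independence assumption:

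(BI) The $p_i$, $i\in I_0$, are i.i.d. uniform on $[0,1]$, and their family is independent of $(p_i:i\notin I_0)$.

An example is the *Dirac-uniform configuration* $P_{I_0}$, in which $p_i=0$ for all $i\notin I_0$. Put

$$N(t)=|\{i\le n:p_i\le t\}|,\qquad N_0(t)=|\{i\le n:i\in I_0,\ p_i\le t\}|,$$

$$\Delta_n=\sup_{0\le t\le1}|N_0(t)-n_0t|.$$

Under (BI) and for $n_0\ge1$, the Dvoretzky–Kiefer–Wolfowitz inequality with Massart's constant [10] states that $P(\Delta_n^2>y)\le2e^{-2y/n_0}$ for all $y>0$. Integration gives $\mathbb E\Delta_n^2\le n_0$, so that

$$\mathbb E\Delta_n\le\sqrt n.\tag{2.1}$$

For the main theorem, the bound $o(n)$ given by the Glivenko–Cantelli theorem would suffice.

A *critical value function* is a continuous nondecreasing map $\rho:[0,1]\to[0,1]$ which vanishes exactly at $0$. Its *rejection curve* is $r(t)=\min\{u:\rho(u)=t\}$ for $t\le\rho(1)$. For $t>\rho(1)$ we allow any value $r(t)\in(1,\infty]$, since these values do not affect the test. Thus

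$$r(t)\le u\iff t\le\rho(u),\qquad t,u\in[0,1].\tag{2.2}$$

The AORC belongs to $\rho_\alpha(u)=f_\alpha^{-1}(u)=\alpha u/(1-(1-\alpha)u)$. By (2.2), $r\ge f_\alpha$ implies $\rho\le\rho_\alpha$. We write $c_j=\rho(j/n)$ for $0\le j\le n$.

The step-up-down (SUD) test of order $\lambda_n\in\{1,\dots,n\}$ is given by

$$R_n=\max\{k\in\{1,\dots,n\}:N(c_j)\ge j\text{ whenever }k\wedge\lambda_n\le j\le k\},\tag{2.3}$$

with $\max\varnothing=0$. It rejects $H_i$ if and only if $R_n\ge1$ and $p_i\le c_{R_n}$. There are exactly $R_n$ rejections, for if $N(c_{R_n})>R_n$, then $R_n+1$ would belong to the set in (2.3).

For $\lambda\in[0,1]$, let $\varphi_n^{r,\lambda}$ be the SUD test of order $\lambda_n=\min\{j\ge1:c_j\ge\lambda\}$, with $\min\varnothing=n$. The choices $\lambda=0$ and $\lambda=1$ give the step-down and the step-up test. By (2.2),

$$\lambda_n/n\longrightarrow\ell:=r(\lambda)\wedge1.$$

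We use two properties of tests, labeled as in [6]:

(T2) On $\{R_n=j\}$, $j\ge1$, the hypothesis $H_i$ is rejected if and only if $p_i\le c_j$.

(D1) For each true $H_i$, $i\le n$, and each $j$, the function $t\mapsto P(R_n\ge j\mid p_i\le t)$ is nonincreasing on $(0,c_j]$.

SUD tests satisfy (T2) by definition. They also satisfy (D1) under (BI). Indeed, (2.3) is nonincreasing in $p_i$, and $p_i$ is independent of the other $p$-values. Hence the probability in (D1) is the average over $[0,t]$ of a nonincreasing function.

**3. Upper FDR bounds and asymptotic FDR control.** The first lemma is known; see [1, Section 1]. Its telescoping step is the standard one for the linear step-up test [3, 5, 6, 12]. We include the proof.

LEMMA 3.1. *Suppose that $\rho\le\rho_\alpha$, that the null $p$-values are uniform, and that (T2) and (D1) hold. Then*

$$\mathrm{FDR}(\varphi_n)\le\frac{\alpha n_0+(1-\alpha)\mathbb EV_n}{n}.$$

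PROOF. For $j\ge1$ we have $n/j\le1/f_\alpha(c_j)=\alpha/c_j+1-\alpha$. Therefore

$$n\,\mathrm{FDR}(\varphi_n)\le\alpha\sum_{i\in I_0,\,i\le n}\ \sum_{j=1}^nP(R_n=j\mid p_i\le c_j)+(1-\alpha)\mathbb EV_n.$$

Fix $i$, and put $b_j=P(R_n\ge j\mid p_i\le c_j)$ and $b_{n+1}=0$. By (D1), the $j$th term of the inner sum is at most $b_j-b_{j+1}$. So this sum is at most $1$. □

It remains to show that $(1-\alpha)\mathbb EV_n$ cannot much exceed $\alpha n_1$. The reason is algebraic.

LEMMA 3.2. *For arbitrary $p$-values and every $t\in[0,1)$ with $N(t)\ge nf_\alpha(t)$,*

$$(1-\alpha)N_0(t)-\alpha n_1\le\frac{N_0(t)-n_0t}{1-t}\le\frac{\Delta_n}{1-t}.$$

PROOF. Since $n_1+N_0(t)\ge N(t)\ge nf_\alpha(t)$,

$$\begin{aligned}0&\le(n_1+N_0(t))(\alpha+(1-\alpha)t)-nt\\&=N_0(t)-n_0t-(1-t)\big[(1-\alpha)N_0(t)-\alpha n_1\big].\qquad\square\end{aligned}$$

THEOREM 3.1. *Assume (BI), and let $\varphi_n$ be an SUD test of order $\lambda_n$ based on $\rho\le\rho_\alpha$. For every integer $m\in[\lambda_n,n]$ with $c_m<1$,*

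$$\mathrm{FDR}(\varphi_n)\le\alpha+\frac1{(1-c_m)\sqrt n}+(c_n-c_m).\tag{3.1}$$

PROOF. Put $T=c_{R_n\wedge m}$. Since $m\ge\lambda_n$, definition (2.3) gives $N(T)\ge R_n\wedge m\ge nf_\alpha(T)$. Moreover, $V_n\le N_0(T)+N_0(c_n)-N_0(c_m)$. By Lemma 3.2 and (2.1),

$$(1-\alpha)\mathbb EV_n\le\alpha n_1+\frac{\sqrt n}{1-c_m}+n(c_n-c_m).$$

Insert this in Lemma 3.1. □

COROLLARY 3.1. *Let $\rho\le\rho_\alpha$, and suppose that $\rho(1)<1$ or $\lambda<1$. Then*

$$\limsup_{n\to\infty}\ \sup\mathrm{FDR}(\varphi_n^{r,\lambda})\le\alpha,$$

*where the supremum extends over all $I_0$ and all distributions satisfying (BI).*

PROOF. If $\rho(1)<1$, take $m=n$ in (3.1). Otherwise $\lambda<1=\rho(1)$, so $\ell<1$. Take $m=\lceil xn\rceil$ with $x\in(\ell,1)$. Since $c_m\to\rho(x)\le\rho_\alpha(x)<1$, the bound tends to $\alpha+\rho(1)-\rho(x)$. Now let $x\uparrow1$. □

This covers all the SUD, adjusted step-up and truncated step-up procedures in Examples 3.1–3.3 of [6].

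**4. Asymptotic optimality of the AORC.** Let $\mathcal M_\lambda$ be the class of rejection curves $r$ such that

$$\limsup_{n\to\infty}\mathrm{FDR}_{I_0}(\varphi_n^{r,\lambda})\le\alpha\quad\text{and}\quad\limsup_{n\to\infty}\sup_{\vartheta\in\Theta}\mathrm{FDR}_\vartheta(\varphi_n^{r,\lambda})\le\alpha.\tag{4.1}$$

The first condition is imposed for every Dirac-uniform configuration for which $\zeta_n$ converges.

As in [6], we test a competing curve against these configurations. We do so in terms of the function

$$z(u)=\frac{1-u}{1-\rho(u)},\qquad0\le u<1,$$

which is Storey's estimate [13] of $\zeta$ evaluated along the curve. It is continuous with values in $(0,\infty]$, and $z(0)=1$. The equation $1-\zeta+\zeta\rho(u)=u$ becomes $z(u)=\zeta$, and the AORC becomes the decreasing straight line

$$z_\alpha(u)=1-(1-\alpha)u.$$

Note that $z(u)-z_\alpha(u)$ has the same sign as $\rho(u)-\rho_\alpha(u)$.

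LEMMA 4.1. *If $r\in\mathcal M_\lambda$ and $u\in(0,1)$, then $z(v)\le z_\alpha(u)$ for some $v\in[\ell\wedge u,u]$.*

PROOF. Otherwise there is a $\zeta\in(z_\alpha(u),1)$ such that $z>\zeta$ on $[\ell\wedge u,u]$. This means that $1-\zeta+\zeta\rho(v)-v>0$ on that interval. By continuity, this function of $v$ is bounded away from $0$ on a neighborhood of the interval in $[0,1]$.

Choose $I_0$ with $\zeta_n\to\zeta$. Under $P_{I_0}$, by (2.1), $N(\rho(v))/n$ converges to $1-\zeta+\zeta\rho(v)$ uniformly in $v$, in probability. Since $\lambda_n/n\to\ell$, the integer $k=\lceil nu\rceil$ belongs to the set in (2.3) with probability tending to $1$. On this event,

$$\frac{V_n}{R_n}\ge1-\frac{n_1}{R_n}\ge1-\frac{1-\zeta_n}{u}.$$

The right side tends to $1-(1-\zeta)/u$, which exceeds $\alpha$ because $\zeta>z_\alpha(u)$. This contradicts (4.1). □

THEOREM 4.1 (Finner, Dickhaus and Roters [6, Theorem 5.5]).

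(i) *Let $\lambda\in[0,1]$ and $r\in\mathcal M_\lambda$. Then $r\ge f_\alpha$ on $[0,\lambda]$. If $\lambda<\tau\le1$ and $r\le f_\alpha$ on $(\lambda,\tau]$, then $r=f_\alpha$ on $(\lambda,\tau]$.*

(ii) *Let $\lambda<1$ and $r\in\mathcal M_\lambda$. If for each $\zeta\in(\alpha,1)$ at most one $u\in(0,1)$ solves $1-\zeta+\zeta\rho(u)=u$, then $r\ge f_\alpha$ on $[0,1]$.*

(iii) *Suppose that every $P_\vartheta$ satisfies (BI). Then $\inf_{r\in\mathcal M_1}r=f_\alpha$. Further, let $\kappa\in(0,1)$ and $r,\tilde f\in\mathcal M_1$, with $\tilde f=f_\alpha$ on $[0,\kappa]$. For every $\vartheta$ with $\liminf_n\zeta_n>\alpha/(\alpha+(1-\alpha)\kappa)$,*

$$\liminf_{n\to\infty}\big[\bar\beta_\vartheta(\varphi_n^{\tilde f,1})-\bar\beta_\vartheta(\varphi_n^{r,1})\big]\ge0.\tag{4.2}$$

PROOF. Parts (i) and (ii) are trivial unless $r(t)<f_\alpha(t)$ for some $t$. Take any such $t$ and put $u=r(t)$. Then $0<u<1$ and $\rho_\alpha(u)<t=\rho(u)$, so $z(u)>z_\alpha(u)$. The point $v$ of Lemma 4.1 therefore differs from $u$, and

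$$r(\lambda)=\ell\le v<u,\qquad z(v)\le z_\alpha(u)<\min\{z(0),z(u)\}.\tag{4.3}$$

(i) Since $z(v)\le z_\alpha(u)<z_\alpha(v)$, the point $s=\rho_\alpha(v)$ satisfies

$$\lambda\le\rho(v)<s<\rho_\alpha(u)<t.$$

By (2.2), $r(s)>v=f_\alpha(s)$. Thus every point $t$ at which $r<f_\alpha$ exceeds $\lambda$, and is preceded by a point $s\in(\lambda,t)$ at which $r>f_\alpha$. This proves both assertions.

(ii) Choose $\zeta$ strictly between $z_\alpha(u)$ and $\min\{z(0),z(u)\}$. Then $\zeta\in(\alpha,1)$. By (4.3) and the intermediate value theorem, $z$ takes the value $\zeta$ both in $(0,v)$ and in $(v,u)$. This contradicts the hypothesis, so no such $t$ exists.

(iii) By (i), every $r\in\mathcal M_1$ satisfies $r\ge f_\alpha$. Conversely, consider the adjusted curves of [6, Example 3.2],

$$r_a(t)=\frac{t}{\alpha+(1-\alpha)(t\wedge a)},\qquad0<a<1.$$

They satisfy $r_a\ge f_\alpha$ and $r_a(1)>1$, so they belong to $\mathcal M_1$ by Corollary 3.1. As $a\uparrow1$ they converge to $f_\alpha$ on $[0,1]$, which identifies the infimum.

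For (4.2), note that $r\in\mathcal M_1$ has $\rho\le\rho_\alpha$. Also $\rho(1)<1$, since otherwise the test always rejects everything and has FDR $1$ under $P_{\mathbb N}$. Let $T=c_{R_n}$ be the threshold of $\varphi_n^{r,1}$, so that $N(T)\ge R_n\ge nf_\alpha(T)$.

If $T\le\kappa$, then $\tilde f(T)=f_\alpha(T)\le R_n/n$. By (2.2), the $R_n$th critical value of $\tilde f$ is then at least $T$, so the step-up test based on $\tilde f$ rejects everything that $\varphi_n^{r,1}$ rejects. Hence the difference in (4.2) is at least $-P_\vartheta(T>\kappa)$.

If $T>\kappa$, then $N_0(T)\ge n_0\kappa-\Delta_n$, and Lemma 3.2 gives

$$(\alpha+(1-\alpha)\kappa)\zeta_n-\alpha=\frac{(1-\alpha)\kappa n_0-\alpha n_1}{n}\le\frac{2\Delta_n}{n(1-\rho(1))}.$$

The left side has a positive lower limit, and the right side tends to $0$ in probability. Therefore $P_\vartheta(T>\kappa)\to0$. □

REMARK 4.1. Two conventions differ slightly from the wording of [6]. Neither weakens the theorem.

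(a) In [6, (5.10)], the first upper limit in (4.1) is also required not to exceed the second. As discussed there, this holds when the model approximates the Dirac-uniform configurations, and the two classes then coincide. In any model the class of [6] is contained in ours, so every assertion except $\inf r\le f_\alpha$ carries over to it. That inequality needs some such richness of the model in [6] as well. For example, the smaller class is empty if under each $\vartheta$ just one hypothesis is true and all other $p$-values vanish.

(b) Beyond $\rho(1)$, rejection curves are set to $\infty$ in [6, Section 2] but have finite values in [6, Example 3.2]. We admit both. If only $\infty$ is admitted, every $r\in\mathcal M_1$ has $r(1)=\infty$, and the formula for the infimum must be read on $[0,1)$. The same proof applies.

**5. Asymptotic FDR control for more general procedures.** Lemma 3.1 also gives the general criterion of [6, Theorem 5.1] without extracting subsequences. Besides (T2) and (D1), we need two further conditions from [6]:

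(T1) $H_i$ is rejected whenever $p_i\le c_1$.

(A1) If the vector of $p$-values decreases stochastically, the vector of rejection indicators increases stochastically.

As in the proof in [6], (A1) is understood to include the Dirac-uniform configurations, and $R_n$ does not depend on the labeling of the $p$-values.

THEOREM 5.1. *Let the tests $\varphi_n$ be based on $\rho\le\rho_\alpha$, and assume (BI), (T1), (T2), (D1) and (A1). Suppose that for every nonempty $I_0$ for which $\zeta_n$ has a limit $\zeta$,*

$$\limsup_{n\to\infty}R_n/n\le\frac{1-\zeta}{1-\alpha}\qquad P_{I_0\setminus\{\min I_0\}}\text{-almost surely}.$$

*Then $\limsup_n\sup_\vartheta\mathrm{FDR}_\vartheta(\varphi_n)\le\alpha$.*

PROOF. Let $g_n(k)$ be the mean of $R_n/n$ under a Dirac-uniform configuration with $k$ true hypotheses among the first $n$. By (A1), $g_n$ is nonincreasing. By (A1) and (T1), $\mathbb E_\vartheta V_n\le ng_n(n_0)-n_1$. Lemma 3.1 therefore yields

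$$\mathrm{FDR}_\vartheta(\varphi_n)\le\alpha+(1-\alpha)g_n(n_0)-(1-\zeta_n).$$

Put $e_n(x)=(1-\alpha)g_n(\lfloor xn\rfloor)-(1-x)$. For $x\in(0,1]$, apply the hypothesis to the set $I_0$ with $n_0=\lfloor xn\rfloor$ for all $n$. Monotonicity of $g_n$ and Fatou's lemma give $\limsup_ne_n(x)\le0$. For $x=0$ this is trivial. Rounding $\zeta_n$ down to a multiple of $1/L$, where $L\in\mathbb N$, we get

$$\sup_\vartheta\mathrm{FDR}_\vartheta(\varphi_n)\le\alpha+1/L+\max_{0\le k\le L}e_n(k/L).$$

Let $n\to\infty$ and then $L\to\infty$. □

**6. Concluding remarks.** Theorem 3.1 gives rates that are uniform over all configurations satisfying (BI). For the adjusted and truncated step-up tests,

$$\mathrm{FDR}(\varphi_n)\le\alpha+\frac1{(1-\rho(1))\sqrt n}\qquad\text{for every }n.$$

For the SUD test based on $f_\alpha$ itself with $\lambda<1$, the choice $m=n-\lceil n^{3/4}\rceil$ gives $\alpha+O(n^{-1/4})$. We do not claim that these rates are optimal. Independence entered only through (D1) and (2.1). Hence (3.1) also holds for dependent $p$-values with uniform null marginals that satisfy (D1), with $\mathbb E\Delta_n/n$ in place of $1/\sqrt n$.

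The discussion after Theorem 5.5 in [6] leaves open whether a curve in $\mathcal M_\lambda$, $\lambda<1$, can lie first above and then below $f_\alpha$. Under (BI) it can. Choose $\kappa\in(\lambda,1)$ and then $w\in(f_{\alpha/2}(\kappa),1)$ with $(1-w)/(w(1-\kappa))\le\alpha/2$. Let $\rho$ agree with $\rho_0=\rho_{\alpha/2}\wedge\kappa$ on $[0,w]$, increase linearly to $1$ on $[w,(1+w)/2]$, and equal $1$ thereafter.

Put $m=\lfloor wn\rfloor$. For large $n$, the tests based on $\rho$ and $\rho_0$ have the same order $\lambda_n\le m$, and $c_m=\kappa$. They coincide if the former has $R_n\le m$. Otherwise $N(\kappa)\ge m$, so $n_0-N_0(\kappa)\le n-m$ and

$$\frac{V_n}{R_n}\le\frac{n_0}{m}\le\frac{n-m+\Delta_n}{m(1-\kappa)}.$$

By (2.1), and by Corollary 3.1 applied to $\rho_0$ at level $\alpha/2$, the asymptotic worst case FDR is at most $\alpha/2+\alpha/2$. Thus $r\in\mathcal M_\lambda$, although $r\le(1+w)/2<f_\alpha$ near $1$. The side condition in Theorem 4.1(ii) therefore cannot be omitted.
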